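\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation with no critical points: a direct proof]
{A direct construction of smooth approximations with no critical
points on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Azagra and
Cepedello Boiso: on an open subset of a separable
infinite-dimensional Hilbert space, the $C^\infty$ functions with no
critical points approximate every continuous function to within any
positive continuous error. The approximating function is a single
locally finite sum, built from a partition of unity and rescaled
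copies of the arctangent of one quadratic polynomial. This sum
already has no critical points, so no deleting diffeomorphisms are
needed. The same proof works for mappings into $\mathbb{R}^d$.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

By the Morse--Sard theorem \cite{Sard}, the critical values of a
$C^\infty$ function on $\mathbb{R}^n$ form a null set. Smale
\cite{Smale} found an infinite-dimensional counterpart for Fredholm
maps, but for real functions on Hilbert space the theorem fails, as
Kupka \cite{Kupka} showed. Eells and McAlpin \cite{EM} therefore
turned to approximation by smooth functions with a null set of
critical values. Azagra and Cepedello Boiso \cite{AC1} discovered that
one can even approximate by functions with no critical points at all,
and in \cite{AC2} they did the same for mappings into $\mathbb{R}^d$.

Their theorem has been extended several times. Azagra and
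Jim\'enez-Sevilla \cite{AJ} treated separable Banach spaces with a
smooth locally uniformly rotund norm. Azagra, Dobrowolski and
Garc\'{\i}a-Bravo \cite{ADG} allowed infinite-dimensional targets; see
also \cite{GB}. Recently Wang \cite{Wang} obtained real-analytic
approximations with no critical points, as an application of a general
theory of fine analytic approximation. H\'ajek and Johanis \cite{HJ}
have a different method for smooth separable spaces containing $c_0$,
which does not apply to Hilbert space.

The proofs in \cite{AC1, AC2, AJ, ADG} have two stages. One first
constructs an approximation whose critical set is small, and then
composes it with a diffeomorphism, close to the identity, whose range
misses that set. In \cite{AC1} this takes a general position lemma for
spheres, a sign analysis of the derivative, an induction that splits
the critical set into isolated compact pieces, and a theorem on
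deleting compact sets. Part of this work can be replaced by the
extraction theorem of West \cite{West} or by that of \cite{ADG}, but
these are substantial results in their own right.

In this note we dispense with the second stage, and with the study of
the critical set as well. The proof uses only elementary differential
calculus and the fact that all separable infinite-dimensional real
Hilbert spaces are linearly isometric. It gives
\cite[Theorem 1.1]{AC1} in full, treating a general open set and a
variable error from the start.

\begin{thm}[Azagra and Cepedello Boiso]\label{main}
Let $X$ be a separable infinite-dimensional real Hilbert space, let
$U\subseteq X$ be open, and let $f:U\to\mathbb{R}$ and
$\varepsilon:U\to(0,+\infty)$ be continuous. Then some $C^\infty$
function $\psi:U\to\mathbb{R}$ satisfies
$$
|f(x)-\psi(x)|\leq\varepsilon(x)\quad\text{and}\quad\psi'(x)\neq 0
\qquad\text{for all } x\in U.
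$$
\end{thm}

The proof occupies Section 2. The main consequences drawn in
\cite{AC1} follow as they do there, and we recall them briefly. Let
$M$ be a separable metrizable $C^\infty$ manifold modelled on $X$.

\begin{cor}\label{manifolds}
Theorem \ref{main} remains true with $M$ in place of $U$.
\end{cor}
\begin{proof}
By a theorem of Eells and Elworthy \cite{EE}, $M$ is $C^\infty$
diffeomorphic to an open subset of $X$. The statement is invariant
under diffeomorphisms.
\end{proof}

\begin{cor}
If $C_1,C_2\subseteq M$ are closed and disjoint, then some $C^\infty$
function on $M$ with no critical points is negative on $C_1$ and
positive on $C_2$. If $V\subseteq M$ is open, then some continuous
function on $M$ vanishes off $V$ and is positive, $C^\infty$ and free
of critical points on $V$.
\end{cor}
\begin{proof}
For the first assertion, approximate to within $1/2$ a continuous
function equal to $-1$ on $C_1$ and to $1$ on $C_2$. For the second,
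take a continuous $\delta\geq0$ on $M$ with $V=\{\delta>0\}$, apply
Corollary \ref{manifolds} on $V$ with $f=2\delta$ and
$\varepsilon=\delta$, and extend by zero.
\end{proof}

\section[Proofs]{Proof of the main result}

We may assume that $X=\ell_2$ and $U\neq\emptyset$. Derivatives of
real functions are identified with gradients, and $B(y,r)$ denotes an
open ball.

The idea is the following. Take a partition of unity made of functions
of the distances to a sequence of centers. In the directions
orthogonal to the centers involved, its gradients at $x$ are bounded
multiples of $x$. So they cannot cancel the gradient of a perturbation
that lives in those directions and whose gradient is never such a
multiple. We attach one such perturbation to each member of the
partition. The perturbations are placed in mutually orthogonal
subspaces, so that they cannot cancel one another either.

The first ingredient is the partition of unity.

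\begin{prop}\label{partition}
Given $U$, $f$ and $\varepsilon$, there are open balls $B_n$
$(n\geq1)$ with union $U$ and with finitely supported centers $y_n$,
integers $m_n\geq n$, and $C^\infty$ functions $p_n:U\to[0,1]$ with
$\sum_n p_n=1$, such that for every $n$:
\begin{itemize}
\item[(a)] $p_n=0$ outside $B_n$, and $p_j=0$ on $B_n$ for all
$j>m_n$;
\item[(b)] $|f(x)-f(y_n)|+\varepsilon(y_n)/2\leq\varepsilon(x)$ for
all $x\in B_n$;
\item[(c)] there is a bounded function $a_n:U\to\mathbb{R}$ such that
$$
p_n'(x)-a_n(x)\,x\in\operatorname{span}\{y_1,\dots,y_n\}
\qquad\text{for all } x\in U.
$$
\end{itemize}
\end{prop}

The second is the perturbation.

\begin{lem}\label{perturbation}
Let $Z$ be a separable infinite-dimensional real Hilbert space, and
let $\eta>0$ and $L\geq0$. There is a $C^\infty$ function
$u:Z\to[-\eta,\eta]$ such that $u'(z)\neq\lambda z$ whenever $z\in Z$
and $|\lambda|\leq L$.
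\end{lem}

Several of the ideas here are borrowed. The use of slightly varying
coefficients in a partition of unity, and the observation behind (c),
come from \cite{AC1}. Linear perturbations carried by disjoint blocks
of coordinates appear in \cite{ADG}. Our formula for the $p_n$ is
classical (see for instance \cite{Moulis}), and (a) is a form of the
familiar star-finiteness property. The polynomial in the proof of
Lemma \ref{perturbation} is a variant of the quadratic factor in
Shkarin's counterexample to Rolle's theorem \cite{Shkarin}; see also
\cite{Ferrer}. What appears to be new is Lemma \ref{perturbation} in
this quantitative form, and its use in place of deleting
diffeomorphisms.

We first deduce the theorem, and then prove the two statements.

\medskip
\begin{center}
{\bf Proof of Theorem \ref{main}}
\end{center}

Take $B_n$, $y_n$, $m_n$, $p_n$ and $a_n$ from Proposition
\ref{partition}. Choose pairwise disjoint infinite sets
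$I_1,I_2,\ldots\subset\mathbb{N}$, and remove from each $I_n$ the
finitely many indices in the supports of $y_1,\dots,y_{m_n}$. The
subspaces $Z_n=\ell_2(I_n)$ of $X$ are infinite-dimensional and
mutually orthogonal, and the orthogonal projection $P_n$ onto $Z_n$
annihilates $y_1,\dots,y_{m_n}$. Put
$$
L_n=2^n\sum_{j=1}^{m_n}\bigl(|f(y_j)|+\varepsilon(y_j)\bigr)
\sup_U|a_j|.
$$
Let $u_n:Z_n\to\mathbb{R}$ be given by Lemma \ref{perturbation} with
$\eta=\varepsilon(y_n)/2$ and $L=L_n$, and define
\begin{equation}\label{psi}
\psi(x)=\sum_{j=1}^{\infty}p_j(x)\bigl(f(y_j)+u_j(P_jx)\bigr),
\qquad x\in U.
\end{equation}
On $B_n$ the sum stops at $j=m_n$, so $\psi$ is $C^\infty$. By (a)
and (b),
$$
|f(x)-\psi(x)|\leq\sum_j p_j(x)
\bigl(|f(x)-f(y_j)|+\varepsilon(y_j)/2\bigr)\leq\varepsilon(x).
$$

Now fix $x\in U$. Since $\sum_n p_n(x)=1=\sum_n2^{-n}$, there is an
$n$ with $p_n(x)\geq2^{-n}$. In particular $x\in B_n$, so
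$$
\psi'(x)=\sum_{j=1}^{m_n}p_j(x)\,u_j'(P_jx)
+\sum_{j=1}^{m_n}\bigl(f(y_j)+u_j(P_jx)\bigr)\,p_j'(x).
$$
Apply $P_n$ and write $z=P_nx$. In the first sum only the term $j=n$
survives, because $u_j'(P_jx)\in Z_j$. In the second,
$P_np_j'(x)=a_j(x)z$ by (c). Hence
\begin{equation}\label{key}
P_n\psi'(x)=p_n(x)\bigl(u_n'(z)-\lambda z\bigr),
\end{equation}
where
$$
\lambda=-\frac{1}{p_n(x)}\sum_{j=1}^{m_n}
\bigl(f(y_j)+u_j(P_jx)\bigr)\,a_j(x).
$$
As $1/p_n(x)\leq2^n$, we have $|\lambda|\leq L_n$. By the choice of
$u_n$ the vector \eqref{key} is nonzero, and so $\psi'(x)\neq0$.
\qed

\medskip
\begin{center}
{\bf Proof of Proposition \ref{partition}}
\end{center}

Let $D$ be the countable dense set of finitely supported vectors with
rational coordinates. Call a ball $B(y,R)\subseteq U$ {\em good} if
$y\in D$ and
\begin{equation}\label{good}
|f(x)-f(y)|+\varepsilon(y)/2<\varepsilon(x)
\end{equation}
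for all $x\in B(y,R)$. Every $x_0\in U$ lies in a good ball. Indeed,
\eqref{good} holds for $x=y=x_0$, hence for all $x,y$ in some ball
$B(x_0,2R)\subseteq U$, and we may take $B(y,R)$ with
$y\in D\cap B(x_0,R)$.

Enumerate as $(y_n,s_n,r_n)$ {\em all} the triples $(y,s,r)$ such that
$0<s<r$ are rational and $B(y,R)$ is good for some $R>r$. The balls
$B_n=B(y_n,r_n)$ have union $U$ and satisfy (b). Choose $C^\infty$
functions $g_n:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,s_n^2]$
and to $0$ on $[r_n^2,+\infty)$, and define on $U$
$$
\theta_n(x)=g_n(\|x-y_n\|^2),\qquad
p_n=\theta_n\prod_{j<n}(1-\theta_j).
$$
Then $p_n=0$ outside $B_n$. Given $n$, our list also contains the
triple $(y_n,r_n,r)$ for some rational $r$ slightly larger than $r_n$.
If $k$ is the index of that triple, then $\theta_k=1$ on $B_n$. Thus
on $B_n$ we have $p_j=0$ for $j>k$, and
$$
\sum_{j\leq k}p_j=1-\prod_{j\leq k}(1-\theta_j)=1.
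$$
So $\sum_jp_j=1$ on $U$, and (a) holds with $m_n=\max\{k,n\}$.

Finally, $\theta_j'(x)=2g_j'(\|x-y_j\|^2)(x-y_j)$, so the product rule
gives
$$
p_n'(x)=\sum_{j\leq n}c_{nj}(x)(x-y_j),\qquad\text{with }
|c_{nj}(x)|\leq2\sup|g_j'|<\infty.
$$
This proves (c), with $a_n=\sum_{j\leq n}c_{nj}$.
\qed

\medskip
\begin{center}
{\bf Proof of Lemma \ref{perturbation}}
\end{center}

We may take $Z=L^2[-1,1]$. Let $b(t)=1-|t|$, and set
$$
q(z)=\int_{-1}^{1}\bigl(t\,z(t)^2+2b(t)z(t)\bigr)\,dt,\qquad
v(z)=\arctan q(z).
$$
Since $q$ is a continuous quadratic polynomial, $v$ is $C^\infty$, and
$$
v'(z)=\frac{2(tz+b)}{1+q(z)^2}.
$$
We claim that $v'(z)=\lambda z$ forces $|\lambda|\geq1/5$. With
$\mu=\lambda(1+q(z)^2)/2$, the equation says that
$$
z(t)=\frac{1-|t|}{\mu-t}\qquad\text{for almost every } t.
$$
If $|\mu|<1$, this function is not square integrable near $t=\mu$.
Hence $|\mu|\geq1$. But then $|\mu-t|\geq1-|t|$, so $|z|\leq1$ almost
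everywhere and $|q(z)|\leq\int_{-1}^1(|t|+2b(t))\,dt=3$. Therefore
$|\lambda|=2|\mu|/(1+q(z)^2)\geq1/5$, as claimed.

Now choose $R>0$ with $\eta R^2>10L$, and put
$u(z)=\frac{\eta}{2}\,v(Rz)$. Then $|u|\leq\eta$. If
$u'(z)=\lambda z$, then $v'(Rz)=\frac{2\lambda}{\eta R^2}\,Rz$, and
the claim gives $|\lambda|\geq\eta R^2/10>L$.
\qed

\medskip

\begin{rem}
The same argument proves the version in \cite{AC2}, where $f$ takes
values in $\mathbb{R}^d$ and every $\psi'(x)$ is required to be
surjective. Read $|\cdot|$ as the maximum norm; Proposition
\ref{partition} and its proof are unchanged. Split each $Z_n$ into
mutually orthogonal closed infinite-dimensional subspaces
$Z_{n,1},\dots,Z_{n,d}$, with projections $P_{n,i}$. Take $u_{n,i}$ on
$Z_{n,i}$ from Lemma \ref{perturbation} with
$\eta=\varepsilon(y_n)/2$ and $L=dL_n$, and let $\psi$ have the
components
$$
\psi_i(x)=\sum_j p_j(x)\bigl(f_i(y_j)+u_{j,i}(P_{j,i}x)\bigr),
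\qquad i=1,\dots,d.
$$
As for \eqref{psi}, $\psi$ is $C^\infty$ and
$|f-\psi|\leq\varepsilon$. If $\psi'(x)$ were not surjective, there
would be a relation $\sum_i\xi_i\psi_i'(x)=0$ with
$\max_i|\xi_i|=\xi_k=1$ for some $k$. Choose $n$ with
$p_n(x)\geq2^{-n}$ and apply $P_{n,k}$ to this relation. As in
\eqref{key}, we get $u_{n,k}'(z)=\lambda z$ with $z=P_{n,k}x$ and
$|\lambda|\leq dL_n$, a contradiction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC1} D. Azagra and M. Cepedello Boiso, {\em Uniform
approximation of continuous functions by smooth functions with no
critical points on Hilbert manifolds}, arXiv:math/0112020 (2001).

\bibitem{AC2} D. Azagra and M. Cepedello Boiso, {\em Uniform
approximation of continuous mappings by smooth mappings with no
critical points on Hilbert manifolds}, Duke Math. J. 124 (2004),
47--66.

\bibitem{ADG} D. Azagra, T. Dobrowolski and M. Garc\'{\i}a-Bravo,
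{\em Smooth approximations without critical points of continuous
mappings between Banach spaces, and diffeomorphic extractions of
sets}, Adv. Math. 354 (2019), 106756; arXiv:1811.07587.

\bibitem{AJ} D. Azagra and M. Jim\'enez-Sevilla, {\em Approximation by
smooth functions with no critical points on separable Banach spaces},
J. Funct. Anal. 242 (2007), 1--36; arXiv:math/0510603.

\bibitem{EE} J. Eells and K. D. Elworthy, {\em Open embeddings of
certain Banach manifolds}, Ann. of Math. 91 (1970), 465--485.

\bibitem{EM} J. Eells and J. McAlpin, {\em An approximate Morse--Sard
theorem}, J. Math. Mech. 17 (1968), 1055--1064.

\bibitem{Ferrer} J. Ferrer, {\em A polynomial of degree four not
satisfying Rolle's Theorem in the unit ball of $l_2$}, Czechoslovak
Math. J. 55 (2005), 499--501.

\bibitem{GB} M. Garc\'{\i}a-Bravo, {\em Extraction of critical points
of smooth functions on Banach spaces}, arXiv:1905.04087 (2019).

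\bibitem{HJ} P. H\'ajek and M. Johanis, {\em Smooth approximations
without critical points}, Cent. Eur. J. Math. 1 (2003), 284--291.

\bibitem{Kupka} I. Kupka, {\em Counterexample to the Morse--Sard
theorem in the case of infinite-dimensional manifolds}, Proc. Amer.
Math. Soc. 16 (1965), 954--957.

\bibitem{Moulis} N. Moulis, {\em Approximation de fonctions
diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier
21 (1971), no. 4, 293--345.

\bibitem{Sard} A. Sard, {\em The measure of the critical values of
differentiable maps}, Bull. Amer. Math. Soc. 48 (1942), 883--890.

\bibitem{Shkarin} S. A. Shkarin, {\em On Rolle's theorem in
infinite-dimensional Banach spaces}, Mat. Zametki 51 (1992), 128--136.

\bibitem{Smale} S. Smale, {\em An infinite dimensional version of
Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\bibitem{Wang} Z. Wang, {\em Whitney-type real-analytic approximation
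on Banach spaces I: The $C^0$ and $C^1$ cases}, arXiv:2611.12181
(2026).

\bibitem{West} J. E. West, {\em The diffeomorphic excision of closed
local compacta from infinite-dimensional Hilbert manifolds},
Compositio Math. 21 (1969), 271--291.

\end{thebibliography}

\end{document}
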